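\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Recognizing a Saito basis of a cusp: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H20, 32S65, 32S05}
\keywords{Saito basis, cusp, differential values, critical values, standard basis}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of F.~Cano, N.~Corral and D.~Senovilla-Sanz: the last two critical values of a plane branch with one Puiseux pair are the divisorial orders of two $1$-forms leaving the branch invariant, and any two such forms are a Saito basis. The proof is constructive and assumes no structure theorem for differential values or standard bases.
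\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C\subset(\mathbb C^2,\mathbf 0)$ be a \emph{cusp}, that is, a branch with exactly one Puiseux pair $(n,m)$, where $2\leq n<m$ are coprime. Fix \emph{adapted coordinates} $(x,y)$, in which $C$ has a parametrization $\phi(z)=(z^n,y(z))$ with $\operatorname{ord}y(z)=m$. Write $\mathcal O=\mathbb C\{x,y\}$ and $\Omega^1=\mathcal O\,dx+\mathcal O\,dy$. The $1$-forms leaving $C$ invariant make up the module
$$
\Omega^1[C]=\{\omega\in\Omega^1:\ \phi^*\omega=0\}.
$$
By a theorem of K.~Saito \cite[(1.7)]{saito}, this $\mathcal O$-module is free of rank two. Its bases are the \emph{Saito bases} of $C$. Our purpose is to simplify the proof of the description of such bases found in \cite{CCS}. We begin with the notation needed to state it.

For $h\in\mathcal O$ and $\omega\in\Omega^1$, put
$$
\nu_C(h)=\operatorname{ord}(h\circ\phi),\qquad \nu_C(\omega)=1+\operatorname{ord}(\phi^*\omega/dz).
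$$
The finite values of functions form the semigroup $\Gamma=n\mathbb Z_{\geq0}+m\mathbb Z_{\geq0}$. Those of $1$-forms form the \emph{semimodule of differential values} $\Lambda$. Its \emph{basis} $(\lambda_{-1},\lambda_0,\ldots,\lambda_s)$ is determined by
$$
\Lambda_{-2}=\emptyset,\qquad \lambda_i=\min(\Lambda\setminus\Lambda_{i-1}),\qquad \Lambda_i=\Lambda_{i-1}\cup(\lambda_i+\Gamma),\qquad \Lambda_s=\Lambda.
$$
If $A\,dx+B\,dy$ has value less than $m$, this value is $\nu_C(A\,dx)\in n+\Gamma$. Hence $\lambda_{-1}=n$, $\lambda_0=m$ and $\Lambda_0=\Gamma\setminus\{0\}$.

For $1\leq i\leq s+1$, let $u_i^n$ and $u_i^m$ be the least elements of $\Lambda_{i-2}$ of the form $\lambda_{i-1}+\ell n$ and $\lambda_{i-1}+\ell m$, respectively, with $\ell\geq1$. The \emph{axes} $u_i$ and $\tilde u_i$ are the minimum and the maximum of these two numbers. The \emph{critical values} are defined by $t_0=m$ and
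\begin{equation}\label{eq:critical}
u_i-t_i=\tilde u_i-\tilde t_i=\lambda_{i-1}-t_{i-1},\qquad 1\leq i\leq s+1.
\end{equation}

Finally, let $D$ be the exceptional component met by the strict transform of $C$ in its minimal reduction of singularities. In adapted coordinates, the \emph{divisorial order} $\nu_D$ is the weighted order given by
\begin{align*}
\nu_D\Big(\sum h_{ab}x^ay^b\Big)&=\min\{an+bm:\ h_{ab}\neq0\},\\
\nu_D(A\,dx+B\,dy)&=\min\{\nu_D(A)+n,\ \nu_D(B)+m\}.
\end{align*}

The result we prove is due to F.~Cano, N.~Corral and D.~Senovilla-Sanz.

\begin{theorem}[{\cite[Theorem 1.1]{CCS}}]\label{th:main}
For every cusp $C$, there are $\omega_{s+1},\tilde\omega_{s+1}\in\Omega^1[C]$ with
$$
\nu_D(\omega_{s+1})=t_{s+1},\qquad \nu_D(\tilde\omega_{s+1})=\tilde t_{s+1}.
$$
Any two elements of $\Omega^1[C]$ with these divisorial orders form a Saito basis of $C$.
\end{theorem}

The only earlier proof known to us is the original one; we refer throughout to its arXiv version. It starts from the structure theorem for standard bases in \cite{semiroots}, studies $\Lambda$ by means of circular intervals, and generalizes Delorme's decomposition. It then obtains $s+2$ generators of $\Omega^1[C]$ through Artin approximation and eliminates $s$ of them by a descending induction.

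Three observations replace these steps. First, the value $\rho(\omega)=\nu_C(B\,dy)$ of a single summand of $\omega=A\,dx+B\,dy$ can be used instead of $\nu_D$. Second, the determinant of two $1$-forms is a function, so its value is never the gap $nm-n-m$ of $\Gamma$. This restricts the possible values of $\rho$, and the restriction serves both to build a standard basis and to control $\Omega^1[C]$. Third, since $\Omega^1[C]$ has two generators, Nakayama's lemma reduces generation to linear independence modulo the maximal ideal. To check independence, it is enough to know the orders below $\tilde t_{s+1}$. Saito's freeness theorem is the only result quoted from the references.

\medskip

Several ingredients have a history. C.~Delorme \cite{delorme} proved that $\lambda_i>u_i$ and constructed standard bases by successive cancellations, the procedure used in \cite{semiroots,CCS} and in Lemma~\ref{lem:construction}. Lemma~\ref{lem:gaps} is essentially his Lemma~12(a), which M.~Alberich-Carrami\~nana, P.~Almir\'on and J.~J.~Moyano-Fern\'andez extended to all increasing semimodules \cite{AAM}. Proposition~\ref{prop:basis} is a version of results in \cite{delorme,semiroots}, and the device of raising one order while keeping the differential value fixed also appears in \cite{CCS}. We prove all these statements in full.

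For invariant forms, the first part of the proof of Lemma~\ref{lem:obstruction} is the easy half of the symmetry between logarithmic residues and differential values established by D.~Pol \cite{pol}. Its use for forms that are only approximately invariant is analogous to the lower bound argument in the Berlekamp--Massey--Sakata algorithm \cite{massey,sakata}. For more general curves, E.~de Carvalho, P.~Fern\'andez-S\'anchez and M.~E.~Hernandes give an algorithm that computes a Saito basis from a standard basis \cite{CFH}.

\medskip

The plan is the following. Section~\ref{sec:semi} contains the one arithmetic lemma we need. In Section~\ref{sec:bases} we construct a standard basis. Theorem~\ref{th:main} is proved in Section~\ref{sec:saito}, where we also recover the formula of \cite{CCS} for the Saito multiplicities at $D$.

\section{Gaps of Cuspidal Semimodules}\label{sec:semi}

\subsection{Symmetry of the semigroup}
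Put $\Gamma^+=n+m+\Gamma=\{an+bm:\ a,b\geq1\}$. Any integer can be written as $k=pn+qm$ with $0\leq q<n$, and then $k\in\Gamma$ exactly when $p\geq0$. Likewise, $nm-k=-pn+(n-q)m$ lies in $\Gamma^+$ exactly when $p<0$. This gives the classical symmetry
\begin{equation}\label{eq:symmetry}
k\notin\Gamma\iff nm-k\in\Gamma^+.
\end{equation}
In particular, $nm-n-m$ is the largest integer outside $\Gamma$.

\subsection{Axes and critical values}
The next lemma says that the large gaps of $\Lambda_{i-1}$ obey the same rule, with $\tilde u_i$ in place of $nm$. Its hypothesis will be verified in Proposition~\ref{prop:basis}.

\begin{lemma}\label{lem:gaps}
Let $1\leq i\leq s+1$ and suppose that $\lambda_j>u_j$ for $1\leq j<i$. Then:
\begin{enumerate}
\item[(a)] $t_i+\tilde u_i=\tilde t_i+u_i=nm+n+m$.
\item[(b)] $\tilde t_i-t_i\notin\Gamma$.
\item[(c)] For every integer $k>u_i-n-m$, we have $k\notin\Lambda_{i-1}\iff\tilde u_i-k\in\Gamma^+$.
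\end{enumerate}
\end{lemma}

\begin{proof}
We have $t_1=u_1=n+m$ and $\tilde t_1=\tilde u_1=nm$, so the case $i=1$ follows from \eqref{eq:symmetry}. Assume the three statements for some $i\leq s$, and assume that $\lambda_i>u_i$. By (c),
$$
\tilde u_i-\lambda_i=an+bm,\qquad a,b\geq1.
$$
Since $t_i\geq n+m$, part (a) gives $\tilde u_i\leq nm$. Thus $a<m$ and $b<n$, and \eqref{eq:symmetry} shows that $an,bm\notin\Gamma^+$. By (c) again, $\lambda_i+\ell n$ lies outside $\Lambda_{i-1}$ for $1\leq\ell<a$ and inside it for $\ell=a$. Hence $u^n_{i+1}=\lambda_i+an$, and in the same way $u^m_{i+1}=\lambda_i+bm$.

What follows does not use $n<m$ and is symmetric in $(a,n)$ and $(b,m)$, so we may suppose $an\leq bm$. Then
$$
u_{i+1}=\lambda_i+an,\qquad \tilde u_{i+1}=\lambda_i+bm,\qquad t_{i+1}=t_i+an,\qquad \tilde t_{i+1}=t_i+bm.
$$
Both sums in (a) for $i+1$ equal $t_i+\tilde u_i$, which proves (a). Since $an+(n-b)m\in\Gamma^+$, we have $bm-an\notin\Gamma$ by \eqref{eq:symmetry}, which proves (b).

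For (c), take $k>u_{i+1}-n-m$. As $u_{i+1}>u_i$, the induction hypothesis applies to $k$.

Suppose that $\tilde u_{i+1}-k\in\Gamma^+$. Adding $an$ gives $\tilde u_i-k\in\Gamma^+$, so $k\notin\Lambda_{i-1}$. Also $k-\lambda_i\notin\Gamma$, because $(\tilde u_{i+1}-k)+(k-\lambda_i)=bm\notin\Gamma^+$. Therefore $k\notin\Lambda_i$.

Conversely, suppose that $k\notin\Lambda_i$. Then $\tilde u_i-k=pn+qm$ with $p,q\geq1$, and
$$
(a-p)n+(b-q)m=k-\lambda_i>(a-1)n-m.
$$
This forces $q\leq b$. Since $k-\lambda_i\notin\Gamma$, we get $p>a$, and so $\tilde u_{i+1}-k=(p-a)n+qm\in\Gamma^+$.
\end{proof}

\begin{example}
For the basis $(7,36,123)$ considered in \cite{CCS}, we have $\tilde u_1-\lambda_1=252-123=3\cdot7+3\cdot36$. Hence $t_2=43+3\cdot7=64$ and $\tilde t_2=43+3\cdot36=151$.
\end{example}

\section{Construction of a Standard Basis}\label{sec:bases}

\subsection{Two orders on differential forms}
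For $\omega=A\,dx+B\,dy$, define
$$
\rho(\omega)=\nu_C(B\,dy)=\nu_C(B)+m.
$$
Let $v$ be either $\nu_C$ or $\rho$. Up to an additive constant, $v$ is the order of the image under an $\mathcal O$-linear map $\Omega^1\to\mathbb C\{z\}$. Thus $v(h\omega)=\nu_C(h)+v(\omega)$, and $v(\omega+\eta)\geq\min\{v(\omega),v(\eta)\}$, with equality if $v(\omega)\neq v(\eta)$. Leading terms can also be cancelled: if $v(\omega)<\infty$ and $v(\eta)\in v(\omega)+\Gamma$, there is a monomial $g=cx^ay^b$, with $c\in\mathbb C^*$, such that
\begin{equation}\label{eq:cancel}
v(g\omega)=v(\eta)<v(\eta-g\omega).
\end{equation}
When at least one of the two orders of $\omega$ is finite, we put
$$
\delta(\omega)=\nu_C(\omega)-\rho(\omega)\in\mathbb Z\cup\{\pm\infty\}.
$$
Multiplication by a monomial does not change $\delta$.

\begin{remark}\label{rk:conductor}
Every convergent series in $z$ of order at least $e=nm-n-m+1$ has the form $h\circ\phi$ with $h\in\mathcal O$. Indeed, there are monomials in $x,y$ of values $e,\ldots,e+n-1$, and by Nakayama's lemma their pull-backs generate $z^e\mathbb C\{z\}$ over $\mathbb C\{z^n\}$.
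\end{remark}

\subsection{Partial bases}

\begin{defn}
Let $1\leq i\leq s+1$. A sequence of $1$-forms $(\omega_{-1},\omega_0,\ldots,\omega_{i-1})$ is a \emph{partial basis} if $\omega_{-1}=dx$, $\omega_0=dy$ and
$$
\nu_C(\omega_j)=\lambda_j>u_j,\qquad \rho(\omega_j)=t_j,\qquad\text{for }1\leq j<i.
$$
\end{defn}

Given such a sequence, Lemma~\ref{lem:gaps} holds for all indices up to $i$. Write $\delta_j=\delta(\omega_j)$. By \eqref{eq:critical} we have $\delta_{j-1}=u_j-t_j=\tilde u_j-\tilde t_j$ for $1\leq j\leq i$, so the inequalities $\lambda_j>u_j$ give
\begin{equation}\label{eq:delta}
-\infty=\delta_{-1}<0=\delta_0<\delta_1<\cdots<\delta_{i-1}.
\end{equation}
The first of the next two lemmas restricts the values of $\rho$. The second realizes $t_i$ and $\tilde t_i$.

\begin{lemma}\label{lem:obstruction}
Let $(\omega_{-1},\ldots,\omega_{i-1})$ be a partial basis. If a $1$-form $\eta$ satisfies $\rho(\eta)<\tilde t_i$ and $\delta(\eta)>\delta_{i-1}$, then $\rho(\eta)\in t_i+\Gamma$.
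\end{lemma}

\begin{proof}
Put $k=nm-\rho(\eta)$ and suppose that $k\in\Lambda_{i-1}$. Then $k=\nu_C(\omega)$ for a monomial multiple $\omega$ of some $\omega_j$, and $\delta(\omega)=\delta_j<\delta(\eta)$ by \eqref{eq:delta}. Write $\omega=A\,dx+B\,dy$ and $\eta=A'dx+B'dy$, so that
$$
B'\omega-B\eta=(AB'-A'B)\,dx.
$$
The inequality $\delta(\omega)<\delta(\eta)$ gives
$$
\nu_C(B\eta)=\rho(\omega)+\nu_C(\eta)-m>\rho(\eta)+\nu_C(\omega)-m=\nu_C(B'\omega)=nm-m.
$$
Hence the function $AB'-A'B$ has value $nm-n-m\notin\Gamma$, which is impossible.

Therefore $k\notin\Lambda_{i-1}$. By Lemma~\ref{lem:gaps}(a),
$$
k>nm-\tilde t_i=u_i-n-m\qquad\text{and}\qquad\tilde u_i-k=\rho(\eta)-t_i+n+m.
$$
Lemma~\ref{lem:gaps}(c) now shows that $\rho(\eta)-t_i\in\Gamma$.
\end{proof}

\begin{lemma}\label{lem:construction}
Let $(\omega_{-1},\ldots,\omega_{i-1})$ be a partial basis, and let $(u,t)$ be either $(u_i,t_i)$ or $(\tilde u_i,\tilde t_i)$. There is a $1$-form $\theta$ with $\rho(\theta)=t$ whose value $\nu_C(\theta)$, possibly infinite, is greater than $u$ and does not belong to $\Lambda_{i-1}$.
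\end{lemma}

\begin{proof}
Start with a monomial multiple $\theta$ of $\omega_{i-1}$ of value $u$. It has $\rho(\theta)=u-\delta_{i-1}=t$. As long as $\nu_C(\theta)\in\Lambda_{i-1}$, take the least $j$ with $\nu_C(\theta)\in\lambda_j+\Gamma$, and use \eqref{eq:cancel} to replace $\theta$ by a form $\theta-g\omega_j$ of greater value. This does not change $\rho(\theta)$, because
$$
\rho(g\omega_j)=\nu_C(\theta)-\delta_j>u-\delta_{i-1}=t.
$$
Here we use \eqref{eq:delta}. The inequality is strict at the first step since $u\in\Lambda_{i-2}$ gives $j\leq i-2$, and at later steps since $\nu_C(\theta)>u$.

After finitely many steps, either $\nu_C(\theta)\notin\Lambda_{i-1}$ and we have the required form, or $\nu_C(\theta)\geq nm$. In the second case $\phi^*\theta/\phi^*dx$ has order at least $nm-n$, so it equals $h\circ\phi$ for some $h\in\mathcal O$ by Remark~\ref{rk:conductor}. Then $\theta-h\,dx$ has infinite value and $\rho(\theta-h\,dx)=t$.
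\end{proof}

\subsection{The induction}

\begin{prop}\label{prop:basis}
There is a partial basis $(\omega_{-1},\omega_0,\ldots,\omega_s)$. In particular, $\lambda_j>u_j$ for $1\leq j\leq s$.
\end{prop}

\begin{proof}
The pair $(dx,dy)$ is a partial basis. Given a partial basis $(\omega_{-1},\ldots,\omega_{i-1})$ with $i\leq s$, let $\omega_i$ be the form provided by Lemma~\ref{lem:construction} for $(u_i,t_i)$. Then $\rho(\omega_i)=t_i$ and $\nu_C(\omega_i)>u_i$. Moreover $\nu_C(\omega_i)\geq\lambda_i$, since $\nu_C(\omega_i)\notin\Lambda_{i-1}$. It remains to prove that $\nu_C(\omega_i)\leq\lambda_i$.

If $\eta=A\,dx+B\,dy$ has value $\lambda_i\notin\Lambda_0$, the leading terms of its two summands must cancel on $C$, so $\rho(\eta)<\lambda_i$. Among the forms of value $\lambda_i$, we can therefore choose $\eta$ with $\rho(\eta)$ maximal, and we have $\delta(\eta)>0=\delta_0$. Let $j\in\{1,\ldots,i\}$ be the largest index with $\delta(\eta)>\delta_{j-1}$.

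By Lemma~\ref{lem:gaps}(c), every integer $k\geq\tilde u_j$ lies in $\Lambda_{j-1}$. Hence $\lambda_i<\tilde u_j$ and
$$
\rho(\eta)=\lambda_i-\delta(\eta)<\tilde u_j-\delta_{j-1}=\tilde t_j.
$$
Lemma~\ref{lem:obstruction}, applied to $(\omega_{-1},\ldots,\omega_{j-1})$, gives $\rho(\eta)\in t_j+\Gamma$. By \eqref{eq:cancel} there is a monomial $g$ with
$$
\rho(g\omega_j)=\rho(\eta)<\rho(\eta-g\omega_j).
$$
By the choice of $\eta$, the form $\eta-g\omega_j$ does not have value $\lambda_i$. Consequently $\nu_C(g\omega_j)\leq\lambda_i$.

If $j<i$, this inequality is strict, because $\lambda_i\notin\lambda_j+\Gamma$. Then $\delta_j=\delta(g\omega_j)<\delta(\eta)$, contrary to the choice of $j$. So $j=i$, and $\nu_C(\omega_i)\leq\nu_C(g\omega_i)\leq\lambda_i$.
\end{proof}

\section{Invariant Forms and Saito Bases}\label{sec:saito}

Write $M=\Omega^1[C]$, $t=t_{s+1}$ and $\tilde t=\tilde t_{s+1}$. By Proposition~\ref{prop:basis}, Lemmas~\ref{lem:gaps}, \ref{lem:obstruction} and~\ref{lem:construction} all apply with $i=s+1$. Since $u_{s+1}\geq n+m$, parts (a) and (b) of Lemma~\ref{lem:gaps} give
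$$
t<\tilde t\leq nm,\qquad \tilde t-t\notin\Gamma.
$$
The proof of Theorem~\ref{th:main} has three steps: we compare $\nu_D$ with $\rho$, we produce the two forms, and we show that any two such forms are a basis.

\subsection{The divisorial order of an invariant form}

\begin{lemma}\label{lem:orders}
For $\omega\in M$ we have $\nu_D(\omega)\leq\rho(\omega)$, with equality if $\nu_D(\omega)\leq nm$. Hence, for $r\leq nm$, the conditions $\nu_D(\omega)=r$ and $\rho(\omega)=r$ are equivalent.
\end{lemma}

\begin{proof}
For a function $h$ we have $\nu_D(h)\leq\nu_C(h)$. Equality holds if $\nu_D(h)<nm$, since distinct monomials $x^ay^b$ of weight less than $nm$ have distinct weights. If $\omega=A\,dx+B\,dy\in M$, then $\phi^*(A\,dx)=-\phi^*(B\,dy)$, so
$$
\nu_C(A)+n=\nu_C(B)+m=\rho(\omega).
$$
This gives the inequality. If $\nu_D(\omega)\leq nm$, a coefficient attaining the minimum in the definition of $\nu_D(\omega)$ has divisorial order less than $nm$, and we get equality.
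\end{proof}

It is therefore enough to prove Theorem~\ref{th:main} with $\rho$ in place of $\nu_D$.

\subsection{Existence of the two forms}
Lemma~\ref{lem:construction} gives forms $\omega_{s+1}$ and $\tilde\omega_{s+1}$ with $\rho(\omega_{s+1})=t$ and $\rho(\tilde\omega_{s+1})=\tilde t$ whose values do not belong to $\Lambda_s=\Lambda$. These values are thus infinite, and both forms lie in $M$.

\subsection{The basis property}
Let $\omega,\tilde\omega\in M$ be any forms with $\rho(\omega)=t$ and $\rho(\tilde\omega)=\tilde t$. We first note that
\begin{equation}\label{eq:unit}
\rho(h\omega+\tilde h\tilde\omega)\leq\tilde t\qquad\text{if $h$ or $\tilde h$ is a unit of $\mathcal O$.}
\end{equation}
Indeed, if $h$ is a unit, the left-hand side equals $t$. If $\tilde h$ is a unit, then $\rho(\tilde h\tilde\omega)=\tilde t$, whereas $\rho(h\omega)=\nu_C(h)+t\neq\tilde t$ because $\tilde t-t\notin\Gamma$.

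Now consider the submodule $M'=\{\eta\in M:\ \rho(\eta)\geq\tilde t\}$. A form $\eta\in M\setminus M'$ has $\delta(\eta)=+\infty$, so $\rho(\eta)\in t+\Gamma$ by Lemma~\ref{lem:obstruction}. By \eqref{eq:cancel}, subtracting a monomial multiple of $\omega$ increases $\rho(\eta)$, and finitely many such subtractions lead into $M'$. Thus $M=\mathcal O\omega+M'$. If $\mathfrak m$ denotes the maximal ideal of $\mathcal O$, it follows that
$$
\mathfrak mM=\mathfrak m\omega+\mathfrak mM'.
$$
Suppose that $c\omega+\tilde c\tilde\omega\in\mathfrak mM$ with $c,\tilde c\in\mathbb C$. Then $(c+h)\omega+\tilde c\tilde\omega\in\mathfrak mM'$ for some $h\in\mathfrak m$. Since $\rho>\tilde t$ on $\mathfrak mM'$, property \eqref{eq:unit} forces $c=\tilde c=0$.

So the classes of $\omega$ and $\tilde\omega$ are linearly independent in $M/\mathfrak mM$. As $M$ is free of rank two, this vector space has dimension two, and by Nakayama's lemma $\{\omega,\tilde\omega\}$ is a basis of $M$. Theorem~\ref{th:main} is proved. \qed

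\begin{remark}
The construction does not require knowing $\Lambda$ in advance, since $u_i$ and $\tilde u_i$ depend only on $\lambda_{-1},\ldots,\lambda_{i-1}$. Starting from $(dx,dy)$, apply Lemma~\ref{lem:construction} to $u_1,u_2,\ldots$ until it returns an invariant form, which is $\omega_{s+1}$. One more application, to $\tilde u_{s+1}$, gives $\tilde\omega_{s+1}$.
\end{remark}

\subsection{Saito multiplicities}
The same argument gives the second theorem of \cite{CCS}.

\begin{corollary}[{\cite[Theorem 1.2]{CCS}}]
Among the $1$-forms that belong to some Saito basis of $C$, the minimum of $\nu_D$ is $t_{s+1}$ and the maximum is $\tilde t_{s+1}$.
\end{corollary}

\begin{proof}
Such a form is $\eta=h\omega_{s+1}+\tilde h\tilde\omega_{s+1}$, where $h$ or $\tilde h$ is a unit. Hence $t\leq\nu_D(\eta)\leq\rho(\eta)\leq\tilde t$, by Lemma~\ref{lem:orders} and \eqref{eq:unit}. The bounds are attained by $\omega_{s+1}$ and $\tilde\omega_{s+1}$.
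\end{proof}

\end{document}
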